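\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\title{A state sum for the planar algebra of a coaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract.} Let $v:A\to A\otimes H$ describe an action of a compact quantum group on a finite dimensional $C^*$-algebra. Banica proved that if $v$ preserves a certain state, then the fixed points in the Jones tower of $\C\subset A$ form a spherical $C^*$-planar algebra. We give a short direct proof. All tangles act by one explicit state sum, in which a string labelled $a$ and making $\tau$ turns has weight $\lambda_a^\tau$. No standard $\lambda$-lattices, subfactors or 2-categories are used. We also check that the assumption on the state always holds.

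\section*{Introduction}

Planar algebras were introduced by Jones \cite{j1} as a diagrammatic form of the standard invariant of a subfactor, previously axiomatized by Popa \cite{po}. To construct one, we can verify Popa's axioms and appeal to the equivalence of the two formalisms. Or we can write down the action of every tangle, as Jones did for bipartite graphs in \cite{j2}.

Compact quantum groups provide many examples. Let $H$ be the Hopf $*$-algebra of such a quantum group, and let $v:A\to A\otimes H$ be a coaction on a finite dimensional $C^*$-algebra. Assume that $v$ preserves a certain state $\varphi$, built from the characters of Woronowicz. Then $v$ extends to the Jones tower of $\C\subset A$. The main result of Banica's paper \cite{ba}, theorem 4.1 in the arXiv numbering, says that the fixed point algebras $Q_n$ form a spherical $C^*$-planar algebra.

\medskip

If the antipode satisfies $S^2=\id$, one gets a subalgebra of the planar algebra $P(A)$ of the bipartite graph of $\C\subset A$. This is shown in \cite[\S 2]{ba}, and Tarrago and Wahl \cite{tw} proved a converse. In general $\varphi$ is not a trace, and the formula of \cite{j2} does not apply. The proof in \cite{ba} then verifies Popa's axioms by a long computation and invokes Jones' passage from lattices to planar algebras. Finding a formula for the action of tangles is left there as a question.

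The shortest alternative that we can assemble from later work is categorical. One makes $A$ into a standard Q-system, as in Neshveyev and Yamashita \cite{ny}, and passes to the associated 2-category, as in M\"uger \cite{mu}. One then applies Ghosh's construction of a planar algebra from a pivotal 2-category \cite{gh}, and identifies the outcome with the algebras $Q_n$. Here too the action of tangles comes from a general theorem.

\medskip

In this paper we write the action down. There are three observations.

(1) Attach the weights in Jones' state sum to the edges of the graph instead of its vertices. The sum is then isotopy invariant, except that a full turn of a box acts by the modular operator. This operator is trivial on fixed points.

(2) Cut a tangle into horizontal layers. Each layer acts by the product of $A$, its unit, an adjoint of these, or the insertion of a fixed vector. All of these are intertwiners, so tangles preserve fixed points.

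(3) The two closures of a 1-box $x$ are, up to the same constant, the two quantum traces of left multiplication by $x$. These are equal, which gives sphericality.

\medskip

The ingredients have precedents. The state sum is modelled on \cite{j2}, and the role of full turns is familiar from \cite{j1}. Weighting a curve by its turning goes back at least to Baxter, Kelland and Wu \cite{bkw}. Our edge weights form a fair and balanced graph in the sense of De Commer and Yamashita \cite{dy}; for the weights of loops on such graphs see also \cite{jm}. A related reweighting of cups and caps is studied by Das, Ghosh and Gupta \cite{dgg}. That the product, the unit and their adjoints behave like cups and caps is used by Banica in \cite{gen} and \cite{fc}. Our uniqueness argument adapts the device of adding circles on the right from \cite[\S 2]{ba}. What we contribute is the combination of these ideas into a direct proof.

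The fixed point spaces are described in \S 1. Observations (1) and (2) are proved in \S 2 and \S 3. In \S 4 we prove (3) and the theorem, and then remove the assumption on $\varphi$. No result of \cite{ba} is used.

\section{Formalism}

Let $H=(H,\Delta,\varepsilon,S,*)$ be the Hopf $*$-algebra of representative functions on a compact quantum group. A corepresentation on a finite dimensional space $K$ is an element $U\in\mathcal L(K)\otimes H$ with $(\id\otimes\Delta)U=U_{12}U_{13}$ and $(\id\otimes\varepsilon)U=1$. Its inverse is $(\id\otimes S)U$, and its tensor powers are $U^{\otimes n}=U_{1,n+1}\cdots U_{n,n+1}$. Composites and tensor products of intertwiners are intertwiners, and so are adjoints when the corepresentations are unitary. A vector $\xi$ is fixed if $1\mapsto\xi$ is an intertwiner from the trivial corepresentation.

We use one theorem of Woronowicz \cite[\S 5]{wo}; see also \cite[Chapter 1]{nt}. There are characters $f_z:H\to\C$, for $z\in\C$, which are $*$-preserving for imaginary $z$ and have the following properties for every corepresentation $U$.

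(f1) $(\id\otimes f_z)U=F^z$, where $F$ is diagonalizable with positive eigenvalues.

(f2) $\Tr(FT)=\Tr(F^{-1}T)$ for every intertwiner $T$ of $U$ with itself.

(f3) $(\id\otimes S^2)U=(F\otimes 1)U(F^{-1}\otimes 1)$.

\noindent For irreducible $U$, (f2) is the normalization $\Tr F=\Tr F^{-1}$, and the general case follows by complete reducibility. We need (f3) only for proposition 4.1.

\medskip

Let $A$ be a finite dimensional $C^*$-algebra, with $\Tr$ the usual trace on each matrix block. A coaction is a unital $*$-homomorphism $v:A\to A\otimes H$ with $(v\otimes\id)v=(\id\otimes\Delta)v$ and $(\id\otimes\varepsilon)v=\id$. From now on $U$ is the corepresentation on $A$ given by $U(x\otimes1)=v(x)$, and $F=(\id\otimes f_1)v$. The following element is the one called $Q$ in \cite[lemma 4.1]{ba}.

\begin{lemm}
There are a unique positive invertible $q\in A$ and a unique $\delta>0$ such that $\ad(q)=(\id\otimes f_{1/4})v$, $\Tr(q^4)=1$, and $\Tr(B^{-4})=\delta^2$ for every block $B$ of $q$.
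\end{lemm}

\begin{proof}
The maps $F^{it}=(\id\otimes f_{it})v$ form a one-parameter group of $*$-automorphisms of $A$. Derivations of $A$ are inner, so $F^z=\ad(e^{zk})$ for some $k=k^*\in A$. Thus $e^{k/4}$ satisfies the first condition, which determines $q$ up to a positive scalar on each block. The third condition fixes the ratios of these scalars, and the second fixes their size.
\end{proof}

Put $\varphi=\Tr(q^4\,\cdot\,)$. Until proposition 4.1 we assume, as in \cite{ba}, that $v$ preserves $\varphi$, meaning that $(\varphi\otimes\id)v=\varphi(\cdot)1$.

Choose matrix units $e_{ab}$ for $A$ such that $q=\sum q_ae_{aa}$. We write $a\sim b$ when the indices $a,b$ belong to the same block. The weights $\lambda_a=\delta q_a^4$ satisfy
\begin{equation}\label{weights}
\sum_b\lambda_b=\delta,\qquad \sum_{b\sim a}\lambda_b^{-1}=\delta\quad\text{for each }a,\qquad F(e_{ab})=\lambda_a\lambda_b^{-1}e_{ab}.
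\end{equation}

Give $A$ the scalar product $\varphi(x^*y)$. The vectors $\xi_{ab}=q_b^{-2}e_{ab}$ form an orthonormal basis. So $A^{\otimes n}$ has the orthonormal basis
$$\xi_w=\xi_{w_1w_2}\otimes\cdots\otimes\xi_{w_{2n-1}w_{2n}},$$
indexed by the words $w$ with $w_{2k-1}\sim w_{2k}$ for all $k$. For any word we put $\lambda_{(w)}=\lambda_{w_1}\lambda_{w_2}^{-1}\lambda_{w_3}\lambda_{w_4}^{-1}\cdots$, and we define $q_{(w)}$ in the same way.

\begin{defi}
A loop $\binom ji$ consists of a bottom row $i=i_1\ldots i_n$ and a top row $j=j_1\ldots j_n$, such that $w=i_1\ldots i_nj_n\ldots j_1$ is a word as above. It is balanced if $\lambda_{(i)}=\lambda_{(j)}$. For $n\geq1$ we let $P_n$ be the $C^*$-algebra having the loops as matrix units:
$$\binom ji\binom lk=\delta_{jk}\binom li,\qquad \binom ji^*=\binom ij.$$
Thus $P_1=A$. We also put $P_0^+=\C$ and $P_0^-=Z(A)$.
\end{defi}

The algebras $P_n$ form the Jones tower of $\C\subset A$, and they are the spaces of $P(A)$. Consider the linear bijection
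\begin{equation}\label{beta}
\beta:P_n\to A^{\otimes n},\qquad \beta\binom ji=\lambda_{(j)}^{1/2}\,\xi_{i_1\ldots i_nj_n\ldots j_1}.
\end{equation}

\begin{defi}
For $n\geq1$, let $Q_n$ be the space of $x\in P_n$ such that $\beta x$ is fixed by $U^{\otimes n}$. We put $Q_0^+=\C$ and $Q_0^-=Z(A)\cap Q_1$.
\end{defi}

The $Q_n$ are the fixed point spaces of the maps $v_n$ in \cite{ba}. Indeed, $v_n$ is defined there by writing the matrix of $v$ in the basis $q_a^{-1}q_b^{-1}e_{ab}=q_a^{-1}q_b\,\xi_{ab}$, and taking its $n$-th tensor power as the matrix of $v_n$ in the basis $q_{(i)}^{-1}q_{(j)}^{-1}\binom ji$. This identifies $\binom ji$ with $q_{(j)}^2\xi_w$, which is \eqref{beta} up to a constant depending only on $n$.

\begin{lemm}
The space $Q_n$ lies in the span of the balanced loops, and $Q_n^*=Q_n$.
\end{lemm}

\begin{proof}
Since $f_1$ is a character, the fixed vectors of $U^{\otimes n}$ are fixed by $(\id\otimes f_1)U^{\otimes n}=F^{\otimes n}$. This operator multiplies $\xi_w$ by $\lambda_{(w)}=\lambda_{(i)}/\lambda_{(j)}$, which gives the first assertion.

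The map $x_1\otimes\cdots\otimes x_n\mapsto x_n^*\otimes\cdots\otimes x_1^*$ preserves fixed vectors, because $v$ is $*$-preserving and the involution of $H$ reverses products. As $\xi_{ab}^*=(\lambda_a/\lambda_b)^{1/2}\xi_{ba}$, it sends $\beta\binom ji$ to $\beta\binom ij$.
\end{proof}

\section{The twisted state sum}

Tangles are shaded and taken up to isotopy, with discs of colours $0^\pm,1,2,\ldots$ as in \cite{j1}, \cite{ba}. A planar algebra assigns to them multilinear maps, compatibly with gluing and identities. It is a $C^*$-planar algebra if its spaces are finite dimensional $C^*$-algebras under the multiplication tangle, reflection of tangles corresponds to the involution, and the left and right traces are positive and faithful.

We draw each disc as a box with sides parallel to the axes and rounded corners. A box of colour $n\geq1$ is met vertically by $n$ strings at the top and $n$ at the bottom, and its distinguished unshaded region is on the left. In the product $xy$ we put $y$ above $x$. A tangle is {\em vertical} if it can be drawn with all its strings vertical.

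For $n\geq2$, let $E_n$ be the $n$-tangle without inputs which has $n-2$ vertical strings followed by a cup above a cap. A planar algebra has modulus $d>0$ if a contractible circle of either shading counts for a factor $d$. Its Jones projections are then the values of $d^{-1}E_n$.

Orient each string so that it has the shaded region on its left. At the top and bottom of a box, the odd-numbered strings then point down and the even-numbered ones up. Let $\tau(s)$ be the total turning of the tangent to a string $s$, in full counterclockwise turns. In general position this is a sum over the cups $\cup$ and caps $\cap$ of $s$. Each contributes $\frac12$ if its inner side is shaded, and $-\frac12$ otherwise.

\begin{defi}
A state $\sigma$ of a tangle $T$ assigns a block of $A$ to each shaded region, and to each string an index in the block of the adjacent shaded region. It induces a loop $\sigma_D$ on each box $D$. For a box of colour $0^+$ we put $\sigma_D=1$, and for colour $0^-$ we let $\sigma_D$ be the unit of the block of the adjacent region. If $T$ has output $D_0$ and inputs $D_1,\ldots,D_r$, we put
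\begin{equation}\label{sum}
Z_T(x_1,\ldots,x_r)=\sum_\sigma\Big(\prod_s\lambda_{\sigma(s)}^{\tau(s)}\Big)\,x_1(\sigma_{D_1})\cdots x_r(\sigma_{D_r})\;\sigma_{D_0},
\end{equation}
where $x(\ell)$ is the coefficient of $\ell$ in $x$.
\end{defi}

We call $\prod_s\lambda_{\sigma(s)}^{\tau(s)}$ the weight of $\sigma$. The planar algebra $P(A)$ is defined in \cite{j2} by the same sum over the same states, with a different factor at each cup and cap.

\begin{prop}
Under \eqref{sum}, the spans of the balanced loops, together with $P_0^\pm$, form a $C^*$-planar algebra of modulus $\delta$. Vertical tangles act as in $P(A)$, and the Jones projections are
\begin{equation}\label{jones}
e_n=\sum\delta^{-1\pm1}q_a^{\pm2}q_b^{\pm2}\begin{pmatrix}g_1&\ldots&g_{n-2}&b&b\\ g_1&\ldots&g_{n-2}&a&a\end{pmatrix},\qquad\pm1=(-1)^n,
\end{equation}
the sum being over all loops of this form.
\end{prop}

\begin{proof}
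Given a state $\sigma$ and a box $D$, put
$$\kappa_D=\prod_{s\text{ ends at }D}\lambda_{\sigma(s)}\prod_{s\text{ starts at }D}\lambda_{\sigma(s)}^{-1}.$$
If $\sigma_D=\binom ji$, this is $\lambda_{(j)}/\lambda_{(i)}$ for an input box, and the inverse for the output box. Each string which is not closed starts once and ends once, so $\prod_D\kappa_D=1$. Hence, for balanced inputs, every state contributing to \eqref{sum} has $\kappa_D=1$ for all $D$. In particular the output is balanced.

Now follow an isotopy between two drawings of $T$. The tangent to $\partial D$ at a marked point makes a whole number $r_D$ of turns. This number is the same for all marked points of $D$, because the arc between two of them has the same turning in both drawings. The tangent to the string at that point stays transverse to $\partial D$, so it also makes $r_D$ turns. Thus $\tau(s)$ changes by $r_{D'}-r_D$ if $s$ runs from $D$ to $D'$, and is unchanged if $s$ is closed. The weight of a contributing state is multiplied by $\prod_D\kappa_D^{r_D}=1$. So $Z_T$ does not depend on the drawing.

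If a tangle is glued into a box $D$ of another, a state of the result is a pair of states agreeing on $D$, and turning is additive. So \eqref{sum} is compatible with gluing. Reflection in a horizontal line, with the strings reoriented according to our rule, preserves $\tau$ and replaces loops by their adjoints. So \eqref{sum} is compatible with $*$.

The rest is read off from the formula. A vertical drawing has no cups or caps, so it acts as in $P(A)$. In particular the identity and multiplication tangles act as they should. A contractible circle gives one of the two sums in \eqref{weights}, hence $\delta$. Closing all the strings of $\binom ji$, on the right or on the left, gives $0$ if $i\neq j$, and a positive multiple of a nonzero projection if $i=j$. So both traces are positive and faithful. Finally, the cup and cap of $E_n$ have weight $(\lambda_a\lambda_b)^{\pm1/2}=\delta^{\pm1}q_a^{\pm2}q_b^{\pm2}$, which gives \eqref{jones}.
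\end{proof}

Adding one vertical string turns a tangle of colour $0^\pm$ into a tangle of colour $1$. This operation is itself a vertical tangle, and it acts as the inclusion $P_0^\pm\subset A$. So in proposition 3.1, and in the uniqueness proof of \S 4, it is enough to treat outputs of colour $n\geq1$.

\section{Equivariance}

Let $m:A\otimes A\to A$ be the product and $\eta:\C\to A$ the unit.

\begin{lemm}
The following maps are intertwiners between tensor powers of $U$.
$$\begin{array}{lll}
\delta^{1/2}\eta:&1\mapsto\sum_a\lambda_a^{1/2}\xi_{aa}&\text{(cap, inside shaded)}\\[4pt]
\delta^{1/2}\eta^*:&\xi_{ab}\mapsto\delta_{ab}\lambda_a^{1/2}&\text{(cup, inside shaded)}\\[4pt]
\delta^{-1/2}m:&\xi_{ab}\otimes\xi_{cd}\mapsto\delta_{bc}\lambda_b^{-1/2}\xi_{ad}&\text{(cup, inside unshaded)}\\[4pt]
\delta^{-1/2}m^*:&\xi_{ad}\mapsto\sum_{b\sim a}\lambda_b^{-1/2}\xi_{ab}\otimes\xi_{bd}&\text{(cap, inside unshaded)}
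\end{array}$$
They are the state sums of the indicated pictures, read from top to bottom.
\end{lemm}

\begin{proof}
The formulae for $\eta$ and $m$ follow from $\xi_{ab}=q_b^{-2}e_{ab}$, and the other two are their adjoints. In each case the coefficient is the weight $\lambda^{\pm1/2}$ of the cup or cap.

The maps $\eta$ and $m$ are intertwiners because $v$ is a unital homomorphism. The identity $(\varphi\otimes\id)(v(x)^*v(y))=\varphi(x^*y)1$ says that $U^*U=1$. Being invertible, $U$ is unitary. So $\eta^*$ and $m^*$ are intertwiners too.
\end{proof}

\begin{prop}
If $x_1,\ldots,x_r$ belong to the spaces $Q_0^\pm,Q_1,Q_2,\ldots$, then so does $x=Z_T(x_1,\ldots,x_r)$.
\end{prop}

\begin{proof}
Erase the output box, and bend its $n$ top strings down around the right of the picture. A state with output loop $\binom ji$ now spells the word $w=i_1\ldots i_nj_n\ldots j_1$ along the bottom. The new caps multiply its weight by $\lambda_{(j)}^{1/2}$. By \eqref{beta}, the state sum of the bent picture, with $\xi_w$ in place of the output loop, is $\beta x$.

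Next, replace each input box $x_k$ of nonzero colour by a box labelled $\beta x_k$, with all its strings at the bottom. Bend the right half of these strings up, around the right of the box, to join the former top strings. The new cups have weight $\lambda_{(j)}^{-1/2}$, where $j$ is the top row of the loop at this box. This cancels the factor in \eqref{beta}, so the state sum is still $\beta x$.

Move the boxes, cups and caps to distinct heights, without turning the boxes. Cut the picture into horizontal layers, each containing one of them. Every cut begins and ends in the unshaded region, so it crosses some number $p$ of shaded intervals. A state labels the two ends of each interval by equivalent indices, and so gives a basis vector of $A^{\otimes p}$. States glue and weights multiply, so $\beta x$ is the image of $1\in\C$ under the composite of the state sums of the layers.

Each layer acts as $\id\otimes g\otimes\id$, and there are three cases.

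(1) For a cup or cap, $g$ is one of the maps in lemma 3.1.

(2) A box of colour other than $0^-$ has no strings on top and lies in an unshaded interval, so between tensor factors. Here $g$ is the map $1\mapsto\beta x_k$, or the scalar $x_k$ for colour $0^+$.

(3) For a box of colour $0^-$, the map $g:A\to A$ is multiplication by the fixed central element $x_k$.

In each case $g$ is an intertwiner. Hence $\beta x$ is fixed.
\end{proof}

\section{The planar algebra of a coaction}

A labelled tangle of colour $0^\pm$ has its value in $Q_0^\pm\subset A$. Its partition function is the number obtained by applying $\varphi$ to this value. The planar algebra is spherical if this number is invariant under isotopies of the sphere.

\begin{theo}[Banica]
Let $v:A\to A\otimes H$ be a coaction preserving the state $\varphi=\Tr(q^4\,\cdot\,)$, with $q$ as in lemma 1.1. The fixed point spaces $Q_0^\pm,Q_1,Q_2,\ldots$ carry a unique $C^*$-planar algebra structure with the following properties.

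(i) Vertical tangles act by the restrictions of their maps in $P(A)$.

(ii) The Jones projections are the elements $e_n$ in \eqref{jones}.

\noindent This structure is spherical and has modulus $\delta$. It is given by the state sum \eqref{sum}.
\end{theo}

\begin{proof}
{\em Existence.} By lemma 1.2 and proposition 3.1, the fixed point spaces form a $*$-closed planar subalgebra of the planar algebra in proposition 2.1. This gives (i), (ii) and the modulus.

\smallskip

{\em Sphericality.} An isotopy of the sphere is a succession of planar isotopies and passages of a string through the point at infinity. Such a passage exchanges the right and left closures of a labelled 1-tangle. Let $x=\sum x_{ab}e_{ab}\in Q_1$ be the value of this 1-tangle. By \eqref{sum}, the two closures are
\begin{equation}\label{closures}
\sum_ax_{aa}\lambda_a\in Q_0^+\qquad\text{and}\qquad\sum_{a\sim b}x_{aa}\lambda_a^{-1}e_{bb}\in Q_0^-.
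\end{equation}
Let $L_x:A\to A$ be left multiplication by $x$. In the basis $e_{ab}$ we find
\begin{equation}\label{traces}
\Tr(F^{\pm1}L_x)=\sum_{a\sim b}x_{aa}(\lambda_a/\lambda_b)^{\pm1}.
\end{equation}
By \eqref{weights} and $\varphi(e_{bb})=\delta^{-1}\lambda_b$, the partition functions of the two closures are therefore $\delta^{-1}\Tr(FL_x)$ and $\delta^{-1}\Tr(F^{-1}L_x)$. Since $x$ is fixed, $L_x$ is an intertwiner, and these numbers are equal by (f2).

\smallskip

{\em Uniqueness.} Let $Z'$ be another structure satisfying (i) and (ii), and let $d$ be its modulus. It has the same products and inclusions as $Z$, so $d^{-2}e_2=e_2e_3e_2=\delta^{-2}e_2$ and $d=\delta$.

Let $\mathcal S$ be the set of tangles on which $Z$ and $Z'$ agree. It is stable under gluing, and under adding or removing contractible circles. It contains the vertical tangles and the $E_n$. So it contains all tangles without inputs, since up to circles these Temperley--Lieb diagrams are products of the $E_n$, padded with vertical strings \cite{ka}.

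Draw an arbitrary $n$-tangle $T$, and cut it into horizontal layers, each containing one box, cup or cap. The number of strings on each cut has the parity of $n$. Let $N$ be larger than all these numbers, and of the same parity. Complete each layer to an $N$-tangle by adding, on its right, a row of cups attached to the top edge and a row of caps attached to the bottom edge.

A completed layer either has no input, or is the product of a vertical tangle and a tangle without inputs. So it belongs to $\mathcal S$, and so does the product of all the completed layers. Up to circles, this product is $T$ with $N-n$ vertical strings added, multiplied by $E_{n+2}E_{n+4}\cdots E_N$. Thus $y=Z_T(x_1,\ldots,x_r)-Z'_T(x_1,\ldots,x_r)$ satisfies
$$y\,e_{n+2}e_{n+4}\cdots e_N=0.$$
Closing the last $N-n$ strings, in the structure $Z$, gives $y=0$.
\end{proof}

The paper \cite{ba} ends by asking how to verify the assumption of the theorem. It always holds. In substance this is the existence of the canonical invariant state of Neshveyev and Yamashita \cite[theorem 2.11]{ny}. Here is a direct argument.

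\begin{prop}
Every coaction $v:A\to A\otimes H$ preserves the state $\varphi$ obtained from lemma 1.1. Hence theorem 4.1 applies to all coactions.
\end{prop}

\begin{proof}
Formula \eqref{traces} holds for all $x\in A$, and gives $\delta^2\varphi(x)=\Tr(FL_x)$. Since $v$ is multiplicative, $(L\otimes\id)v(x)=U(L_x\otimes1)U^{-1}$. Write $U=(U_{rs})$ in a basis of $A$. By (f3),
\begin{align*}
\delta^2(\varphi\otimes\id)v(x)&=(\Tr\otimes\id)\big((F\otimes1)U(L_x\otimes1)U^{-1}\big)\\
&=\sum_{r,s,t}(FL_x)_{st}\,S^2(U_{rs})S(U_{tr}).
\end{align*}
The sum of $S^2(U_{rs})S(U_{tr})$ over $r$ is $S\big(\sum_rU_{tr}S(U_{rs})\big)=\delta_{st}1$. So the right side is $\Tr(FL_x)1=\delta^2\varphi(x)1$.
\end{proof}

We end with two comments.

(1) The space $Q_0^-$ is left implicit in \cite{ba}, whose lattice has $\C$ in the corresponding place. In general it cannot be $\C$. By the uniqueness argument, (i) and (ii) force the left closure of $x\in Q_1$ to be given by \eqref{closures}, and this equals $\delta x$ when $x$ is central. So our choice of $Q_0^-$ is the necessary one. We have $Q_0^\pm=\C$, and hence a subfactor planar algebra, exactly when the only fixed central elements of $A$ are the scalars. This is the central ergodicity condition of \cite{tw}.

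(2) Suppose that $\varphi$ is instead any faithful trace preserved by $v$, and take $\lambda_a=q_a^4=\varphi(e_{aa})$. Then $\lambda_a$ depends only on the block of $a$, and all loops are balanced. Formula \eqref{sum} becomes the sum of \cite{j2}, with spin $1$ at the even vertex and $\lambda_a^{1/2}$ at the block of $a$. The proofs in \S 3 do not use \eqref{weights}, and hold with $\delta$ replaced by $1$. So the fixed points form a planar subalgebra in this case too, which is the situation treated separately in \cite[\S 2]{ba}.

\end{document}
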